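\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Non-concentration of energy for the Skyrme model]{A short proof of non-concentration of energy for the $2+1$ dimensional Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geba and da Silva showed, through a sequence of multiplier arguments, that the energy of a $2+1$ dimensional equivariant Skyrme map cannot concentrate at the tip of a light cone. We give a short, self-contained proof of their theorem, based on a single energy estimate for a linear wave equation. It also shows that the energy density has an integrable majorant which is independent of time.
\end{abstract}

\subjclass[2020]{35L70, 81T13}
\keywords{Skyrme model, Faddeev model, non-concentration of energy.}
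\maketitle

\section{Introduction}
Let $U:\mathbb{R}^{2+1}\to\mathbb{S}^2$ be a map from Minkowski space to the round sphere, and put $S_{\mu\nu}=\partial_\mu U\cdot\partial_\nu U$. Skyrme's Lagrangian \cite{Sk} is
\begin{equation}
L\,=\,-\frac12\,S^\mu_\mu\,+\,\frac{\alpha^2}{4}\left(S^{\mu\nu}S_{\mu\nu}-S^\mu_\mu S^\nu_\nu\right),
\label{lag}
\end{equation}
where $\alpha>0$ is a fixed length. For this target, the theory is also known as the Faddeev model. Without the quartic term one gets wave maps, whose energy can concentrate at a point in finite time \cite{KST}, \cite{RR}. The quartic term is there to prevent such a collapse.

For equivariant maps, given in polar coordinates by $U(t,r,\omega)=(u(t,r),\omega)$ with $u(t,0)=0$, the Euler--Lagrange system reduces to
\begin{equation}
w\,(u_{tt}-u_{rr})-(2-w)\,\frac{u_r}{r}+\frac{\sin 2u}{2r^2}\left[\alpha^2(u_t^2-u_r^2)+1\right]=0,
\label{eq}
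\end{equation}
and the energy density, with respect to the measure $r\,dr$, is $e$. Here
\begin{equation}
w:=1+\frac{\alpha^2\sin^2u}{r^2},\qquad e:=w\,\frac{u_t^2+u_r^2}{2}+\frac{\sin^2u}{2r^2}.
\label{we}
\end{equation}

Geba and da Silva \cite{GdS} proved that the energy of a solution of \eqref{eq} does not concentrate at a first possible singularity. Their argument follows the wave map scheme of Shatah and Tahvildar-Zadeh \cite{STZ}. It establishes the decay of the flux, a pointwise bound for $u$, and an estimate near the light cone, and then treats the remaining parts of $e$ with three further multipliers.

A second route goes through large data global regularity, obtained for \eqref{eq} by Creek \cite{C} in $H^s$ with $s\geq4$, and by Geba and Grillakis \cite{GG} for $s>3$. Both works adapt a change of unknown which Li \cite{Li} introduced for the $3+1$ dimensional model, and which removes the derivatives from the nonlinearity. They then bound successively higher Sobolev norms of the new unknown, using pointwise decay and Strichartz estimates, until a continuation criterion is met. In $3+1$ dimensions, Jeong \cite{J} has recently combined Li's transformation with Strichartz estimates to prove global well-posedness in the energy space.

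The proof given here has two steps. First, the weighted velocity $p=\sqrt w\,u_t$ solves a linear wave equation with a bounded potential, so its energy stays bounded in the cone. This equation is not new. It is the time derivative of the transformed equation in \cite[Section 3]{C}, and it appears, written for $p/r$, in \cite[Section 5.1]{GG}. There the corresponding energy bound is derived from Strichartz estimates and the decay of $u$; we use only Gronwall's inequality. Second, $2e$ is the squared length of a vector whose time derivative is controlled \emph{pointwise} by the energy density of $p$. Integrating along the lines $r=\mathrm{const}$ then gives the theorem at once. We are not aware of an earlier use of this second step, which makes all estimates on $u$ and on Li's unknown unnecessary.

We derive the equation for $p$ from scratch, so no result from the papers above is assumed. Beyond calculus, the argument needs nothing, not even the conservation of the energy of $u$.

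\section{Preliminaries}
The setting is that of \cite{GdS}. The possible singularity is placed at $(t,r)=(0,0)$, and the solution is considered in the cone
\[
\Omega\,=\,\{(t,r)|\ 0<t\leq T_0,\ 0\leq r\leq t\}.
\]
It is smooth at every point of $\Omega$, including those on the boundary, but nothing is assumed about its behavior as $t\to0$. The limit \eqref{nc} below is \cite[Theorem 2.1]{GdS}.

\begin{thm}
Let $u$ be a smooth solution of \eqref{eq} in $\Omega$, with $u(t,0)=0$. Then there is a function $M\in L^1((0,T_0),r\,dr)$ such that
\begin{equation}
e(t,r)\,\leq\,M(r)\qquad\text{for}\quad 0<r\leq t\leq T_0.
\label{maj}
\end{equation}
In particular,
\begin{equation}
\lim_{T\to0+}\int_0^T\left[\left(1+\frac{\alpha^2\sin^2u}{r^2}\right)\frac{u_t^2+u_r^2}{2}+\frac{\sin^2u}{2r^2}\right](T,r)\ r\,dr\,=\,0.
\label{nc}
\end{equation}
\label{main}
\end{thm}

We write $\Box=\partial_t^2-\partial_r^2-r^{-1}\partial_r$ and
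\[
p:=\sqrt w\,u_t,\qquad X:=\left(p,\ \sqrt w\,u_r,\ \frac{\sin u}{r}\right),\qquad g:=p_t^2+p_r^2+\frac{p^2}{r^2},
\]
so that $2e=|X|^2$. If $f$ is smooth in $\Omega$ and vanishes on $r=0$, then $f/r=\int_0^1f_r(t,\theta r)\,d\theta$ is also smooth in $\Omega$. Applying this first to $\sin u$ and then to $p$, we see that $w$, $p$, $X$, and $g$ are smooth in $\Omega$, up to the axis.

All the algebra is contained in the following statement.

\begin{prop}
For $r>0$, we have
\begin{equation}
\Box p+\frac{p}{r^2}\,=\,Vp,\qquad\text{where}\quad V:=\frac{1}{\alpha^2}\left(1-\frac1{w^2}\right)\in\left[0,\frac1{\alpha^2}\right],
\label{wave}
\end{equation}
and
\begin{equation}
X_t\,=\,\left(p_t,\ \ p_r+\left(1-\frac1w\right)\frac pr,\ \ \frac{\cos u}{\sqrt w}\,\frac pr\right).
\label{Xt}
\end{equation}
\label{id}
\end{prop}

\begin{proof}
Regard $A(u,r)=(1+\alpha^2r^{-2}\sin^2u)^{1/2}$ as a function of two independent variables, with partial derivatives $A_u$ and $A_r$. Along the solution, $A=\sqrt w$. Differentiating $A^2$ gives
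\begin{equation}
AA_u=\frac{\alpha^2\sin u\cos u}{r^2},\qquad rA_r=A^{-1}-A,
\label{A1}
\end{equation}
and therefore
\begin{align}
r^2A_{rr}+rA_r&=(r\partial_r)^2A=-(A^{-2}+1)(A^{-1}-A)=A-A^{-3},\label{A2}\\
\partial_u\left(\frac{\sin u\cos u}{A}\right)&=\frac{\cos^2u-\sin^2u}{A}-\frac{(A^2-1)\cos^2u}{A^3}\notag\\
&=A^{-3}-(A^{-1}+A^{-3})\sin^2u.\label{A3}
\end{align}

Following \cite{Li} and \cite{C}, set $\phi(t,r)=\int_0^{u(t,r)}A(y,r)\,dy$, so that $\phi_t=p$. By the chain rule,
\[
\Box\phi=A(u_{tt}-u_{rr})+A_u(u_t^2-u_r^2)-\left(2A_r+\frac Ar\right)u_r-\int_0^u\left(A_{rr}+\frac{A_r}{r}\right)(y,r)\,dy.
\]
From \eqref{A1} we have $2A_r+A/r=(2-A^2)/(rA)$. Thus \eqref{eq}, divided by $A$, says that the first three terms on the right add up to $-\sin u\cos u/(r^2A)$. Together with \eqref{A2}, this yields
\begin{equation}
r^2\,\Box\phi\,=\,-\frac{\sin u\cos u}{A}-\int_0^u(A-A^{-3})(y,r)\,dy.
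\label{phi}
\end{equation}
We differentiate in $t$ and use \eqref{A3}. The two terms $A^{-3}u_t$ cancel, leaving
\[
r^2\,\Box p\,=\,\left[(A^{-1}+A^{-3})\sin^2u-A\right]u_t\,=\,\frac{w+1}{w^2}\,p\,\sin^2u-p.
\]
Since $\sin^2u=r^2(w-1)/\alpha^2$, this is \eqref{wave}.

The first and third components of \eqref{Xt} are immediate. For the second one, the terms containing $u_{tr}$ and $u_tu_r$ cancel in
\[
\partial_t(\sqrt w\,u_r)-\partial_r(\sqrt w\,u_t)\,=\,-A_r\,u_t,
\]
and $-A_ru_t=(1-1/w)\,p/r$ by \eqref{A1}.
\end{proof}

\section{Main argument}
We use \eqref{wave} to bound the integral of $g$ over the sections of the cone, and then \eqref{Xt} to transfer this bound to $e$.

\subsection{The energy estimate for $p$}
Multiplying \eqref{wave} by $2rp_t$ gives
\[
\partial_t(rg)\,=\,2\,\partial_r(rp_tp_r)+2rVpp_t.
\]
Since $rp_tp_r$ vanishes on the axis, the function $G(t):=\int_0^tg(t,r)\,r\,dr$ satisfies
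\[
G'(t)\,=\,t\left[(p_t+p_r)^2+\frac{p^2}{r^2}\right]_{r=t}+\int_0^t2Vpp_t\,r\,dr.
\]
The boundary term is nonnegative, and $|2Vpp_t|\leq r|V|\,g\leq\alpha^{-2}T_0\,g$. Hence $G'\geq-\alpha^{-2}T_0\,G$, and integrating from $t$ to $T_0$ we obtain
\begin{equation}
G(t)\,\leq\,K:=\exp\left(T_0^2/\alpha^2\right)G(T_0)<\infty\qquad\text{for}\quad0<t\leq T_0.
\label{G}
\end{equation}

\subsection{Non-concentration of energy}
As $w\geq1$, identity \eqref{Xt} implies
\[
|X_t|^2\,\leq\,p_t^2+2p_r^2+\left[2\left(1-\frac1w\right)^2+\frac1w\right]\frac{p^2}{r^2}\,\leq\,2g.
\]
For $0<r\leq t\leq T_0$, the segment from $(t,r)$ to $(T_0,r)$ lies in $\Omega$. Integrating $X_t$ along it and using the Cauchy--Schwarz inequality, we find
\[
\aligned
e(t,r)\,&=\,\frac12\left|X(T_0,r)-\int_t^{T_0}X_t(s,r)\,ds\right|^2\\
&\leq\,2e(T_0,r)+2T_0\int_r^{T_0}g(s,r)\,ds\,=:\,M(r).
\endaligned
\]
By Tonelli's theorem and \eqref{G},
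\[
\int_0^{T_0}M(r)\,r\,dr\,\leq\,2\int_0^{T_0}e(T_0,r)\,r\,dr+2T_0^2K\,<\,\infty,
\]
which proves \eqref{maj}. Consequently,
\[
0\,\leq\,\int_0^Te(T,r)\,r\,dr\,\leq\,\int_0^TM(r)\,r\,dr\,\longrightarrow\,0\qquad\text{as}\quad T\to0+,
\]
and Theorem \ref{main} is proved. \qed

\begin{rem}
The only property of $V$ that we used is the boundedness of $r|V|$ in $\Omega$. Because of this, the proof also covers the models in which a smooth periodic potential $W(u)$ is subtracted from \eqref{lag}, such as $\lambda^2(1-\cos u)$ or $\lambda^2(1-\cos u)^2$. Indeed, the left side of \eqref{eq} then gains the term $W'(u)$, the right side of \eqref{phi} gains $-r^2W'(u)/A$, and $V$ is replaced by
\[
V-\frac{W''(u)}{A^2}+\frac{W'(u)A_u}{A^3}.
\]
This is $O(1/r)$ in $\Omega$, since $A\geq1$ and $|A_u|\leq\alpha/r$ by \eqref{A1}. The additional term $W(u)$ in the energy density is bounded, so it can be absorbed into $M$.
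\end{rem}

\end{document}
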